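\documentclass[11pt,a4paper]{article}
\usepackage[body={16.5cm,25cm}]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\sP}{\mathsf P}
\newcommand{\ii}{\mathrm i}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bet}{Beta}
\DeclareMathOperator*{\Res}{Res}

\title{A reflection principle and Tracy--Widom fluctuations\\ for the half-space beta random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random walk on the nonnegative integers in a space-time beta environment,
introduced by Barraquand and Rychnovsky. The mixed moments of its transition probabilities
are known. We show that an alternating sum of these probabilities has exactly the law of one
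transition probability of a walk on the whole line, and we write its generating function as a
Fredholm determinant. From this we prove the conjecture of Barraquand and Rychnovsky that the
quenched large deviations have GUE Tracy--Widom corrections. The result holds for all bulk and
boundary parameters and all velocities $0<v<1$. We also prove their conjecture on the
point-to-line partition functions of the model.
\end{abstract}

\section{Introduction}

A random walk whose jump probabilities are resampled at every point of space and time is
diffusive on typical scales, but the tails of its distribution show KPZ behaviour. The main
solvable example is the beta random walk on $\mathbb Z$, a degeneration of the $q$-Hahn process
\cite{Pov}. Barraquand and Corwin \cite{BC17} found its quenched rate function. For uniformly
distributed jump probabilities they proved that the next correction has order $t^{1/3}$ and
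follows the GUE Tracy--Widom law \cite{TW}. Other beta distributions were treated in
\cite{Kor,OPR}. All three papers need the velocity to be close enough to its maximal value.
The corresponding prediction for point-to-point probabilities was made in \cite{TLD}.

Barraquand and Rychnovsky \cite{BR} found a reflecting wall which keeps the model solvable, and
they calculated the mixed moments of the transition probabilities. From a formal saddle point
analysis they conjectured that the large deviations have the same Tracy--Widom corrections as
on $\mathbb Z$. Their generating series is not a Fredholm determinant. Its terms contain extra
factors which couple all pairs of integration variables, and these prevent the usual uniform
estimates.

The same obstacle appears for the half-space log-gamma polymer \cite{BBC20}. There it has been
bypassed by the identity in law of Barraquand and Wang \cite{BW}, which extends one of Baik and
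Rains \cite{BaikR}, by Pfaffian formulas \cite{IMS}, and recently by results on the bulk of the
half-space \cite{Zhang}. We know of no analogue of these results for the beta walk.

Here we prove the conjecture for all values of the parameters. The main step is an exact
identity of Barraquand--Wang type: one form of the reflection principle for the simple random
walk remains true, in law, in the beta environment. It removes the extra factors. The
asymptotic analysis of \cite{BC17,Kor,OPR} would then reach only part of the range of
velocities. So we use a different kernel, and obtain the contours from the maximum principle
and a minimax argument.

In Section 2 we define the model and state the results. In Section 3 we sum the moment formula
of \cite{BR} with alternating signs. In Section 4 we identify the answer with the moments of a
walk on $\mathbb Z$. In Section 5 we derive the Fredholm determinant. Section 6 contains the
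construction of the contours, and Section 7 the limit of the determinant. In Section 8 we use
time reversal to treat walks started at the wall and point-to-line partition functions. Some
remaining questions are listed in the Conclusion. Standard facts are collected in Appendix A,
and an example is worked out in Appendix B.

\section{The half-space beta random walk}

Fix $\mu,\eta>0$ and put $\nu=\mu+\eta$. The environment consists of independent variables
$W_{s,y}$, $s\in\mathbb Z$, $y\ge0$, with
\begin{equation}
W_{s,0}=1,\qquad W_{s,1}\sim\Bet(\mu,\eta),\qquad W_{s,y}\sim\Bet(\mu,\mu)\quad(y\ge2).
\end{equation}
A walker at site $y$ at time $s$ jumps to $y+1$ with probability $W_{s,y}$, and to $y-1$
otherwise. We write $\sP_{s,t}(x,y)$ for the probability to go from $x$ at time $s$ to $y$ at
time $t$ in a given environment. The symbols $\mathbb P$ and $\E$ refer to the environment.

Our starting point is Theorem 1.3 of \cite{BR}. For $t\ge1$ and $1\le x_1\le\dots\le x_k$ with
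all $t+x_a$ odd, it states that
\begin{align}
\E\prod_{a=1}^k\sP_{0,t}(x_a,1)=(-2)^k(\nu)_k\int_{(\ii\mathbb R)^k}
&\prod_{a<b}\frac{z_a-z_b}{z_a-z_b-1}\,\frac{z_a+z_b}{z_a+z_b+1}\nonumber\\
\times&\prod_{a=1}^k\Big(\frac{z_a^2}{z_a^2-\mu^2}\Big)^{\frac t2+1}
\Big(\frac{z_a-\mu}{z_a+\mu}\Big)^{\frac{x_a-1}2}\frac{dz_a}{2\pi\ii\,z_a(z_a+\eta)},
\label{BRmom}
\end{align}
where $(\nu)_k=\nu(\nu+1)\cdots(\nu+k-1)$. The half-integer powers combine into a rational
function.

For $1\le x\le t+1$ with $x+t$ odd, let us introduce the finite sum
\begin{equation}
A_t(x)=\sP_{0,t}(x,1)-\sP_{0,t}(x+2,1)+\sP_{0,t}(x+4,1)-\cdots.\label{defA}
\end{equation}
We compare it with a walk on $\mathbb Z$ without a wall, with transition probabilities
$\widetilde\sP$. Its probabilities of upward jumps are independent. They have the law
$\Bet(\eta,\mu)$ at the points $(s,y)$ of the ray $y=1-(t-s)$, and the law $\Bet(\mu,\mu)$
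elsewhere. Our first result is the identity in law
\begin{equation}
A_t(x)\overset{d}{=}\widetilde\sP_{0,t}(x,1).\label{refl}
\end{equation}
For $\eta=\mu$ the walk on the right is the homogeneous beta walk. The limit
$\eta=\mu\to\infty$ gives the method of images for the simple random walk.

To state the second result, fix $0<v<1$ and put $p=(1-v)/2$, $q=(1+v)/2$. Consider
\begin{equation}
h(z)=Iz+\log\Gamma(z)-p\log\Gamma(z-\mu)-q\log\Gamma(z+\mu),\label{defh}
\end{equation}
where $I$ and $\theta>\mu$ are determined by $h'(\theta)=h''(\theta)=0$, and set
$\omega^3=h'''(\theta)/2$. In terms of $\psi=\Gamma'/\Gamma$,
\begin{equation}
v=\frac{\psi'(\theta-\mu)+\psi'(\theta+\mu)-2\psi'(\theta)}{\psi'(\theta-\mu)-\psi'(\theta+\mu)},
\qquad I=p\,\psi(\theta-\mu)+q\,\psi(\theta+\mu)-\psi(\theta).
\end{equation}
We check in Section 6 that $\theta$ exists, is unique and gives $\omega>0$. Up to a shift of
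$\theta$, these are the constants of the walk on $\mathbb Z$ \cite{BC17}. We will prove that for
all $\mu,\eta>0$, all $0<v<1$ and all integers $x_t=vt+O(1)$ with $x_t+t$ odd,
\begin{equation}
\lim_{t\to\infty}\mathbb P\left(\frac{\log\sP_{0,t}(x_t,1)+It}{\omega\,t^{1/3}}\le\xi\right)
=F_{\rm GUE}(\xi),\qquad\xi\in\mathbb R.\label{main}
\end{equation}
This is the behaviour conjectured in \cite{BR}. The same limit holds with $\sP_{0,t}(x_t,1)$
replaced by $\sP_{0,t}(1,x_t)$ or by $\sum_{y\ge x_t}\sP_{0,t}(1,y)$.

The third result was conjectured in Section 1.4 of \cite{BR}. Let $\varpi(0)=\eta$,
$\varpi(1)=\mu+\eta$ and $\varpi(y)=2\mu$ for $y\ge2$. Then the limits
\begin{equation}
\lim_{N\to\infty}2\mu\sum_{x\ge0}\sP_{-N,0}(x,y),\qquad y=0,1,2,\dots,\label{gammalim}
\end{equation}
exist almost surely and are independent gamma variables with shapes $\varpi(y)$.

\section{A summation formula for the moments}

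Let $\Phi(z_1,\dots,z_k)$ be holomorphic for $\re z_a>0$ apart from poles at $z_a=\mu$. We
assume that it grows at most polynomially at infinity in each domain $\re z_a\ge\epsilon>0$.
Define
\begin{equation}
\langle\Phi\rangle=\oint_{\gamma_1}\!\cdots\oint_{\gamma_k}\Phi(z)
\prod_{a<b}\frac{z_a-z_b}{z_a-z_b-1}\prod_{a=1}^k\frac{dz_a}{2\pi\ii}.\label{nested}
\end{equation}
The contours are positively oriented and lie in $\re z>0$. Each $\gamma_a$ surrounds $\mu$ and
the contours $\gamma_b+1$ with $b>a$.

The number $\langle\Phi\rangle$ depends only on the symmetrization
\begin{equation}
\Sym\Phi=\sum_{\text{permutations of }z}\Phi(z)\prod_{a<b}\frac{z_a-z_b+1}{z_a-z_b}.
\label{sym}
\end{equation}
To see this, multiply $\Phi$ by $\prod_a(1+\delta z_a)^{-N}$ with $N$ large and $\delta>0$. Then
$\gamma_1,\gamma_2,\dots$ can be opened, in this order, into one downward vertical line between
$0$ and $\mu$. The product over $a<b$ in \eqref{nested} equals the one in \eqref{sym} times a
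symmetric function. So the integral is determined by $\Sym\Phi$, and it remains to let
$\delta\to0$ in \eqref{nested}. We also have $\Sym1=k!$, because this sum is a skew-symmetric
polynomial of degree $k(k-1)/2$ divided by the Vandermonde product.

Now put
\begin{equation}
n=\frac{t-x+3}2,\qquad m=\frac{t+x-1}2,\qquad
g(z)=\frac{z^t}{(z-\mu)^n(z+\mu)^m(z+\eta)},\qquad s_a=\frac{\mu-z_a}{\mu+z_a}.
\end{equation}
The integrand of \eqref{BRmom} is $O(z_a^{-2})$ in each variable, so we can close the contours
to the right, starting with $z_k$. We insert the result into the $k$-th power of \eqref{defA}.
Since $|s_a|<1$ for $\re z_a>0$, summation and integration commute, and
\begin{equation}
\E A_t(x)^k=(\nu)_k\Big\langle\frac{\Theta(z)}{\Lambda(z)}\prod_{a=1}^kg(z_a)\Big\rangle,
\label{mom1}
\end{equation}
where
\begin{equation}
\Theta(z)=\sum_{0\le j_1\le\dots\le j_k}\frac{k!}{c_0!\,c_1!\cdots}\prod_as_a^{j_a},\qquad
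\Lambda(z)=\prod_a\frac{\mu+z_a}{2z_a}\prod_{a<b}\frac{z_a+z_b+1}{z_a+z_b}.
\end{equation}
Here $c_i$ is the number of indices $j_a$ equal to $i$. The bound
$|\Theta|\le k!\prod_a(1-|s_a|)^{-1}$ shows that $\Theta$ has polynomial growth.

The alternating signs were chosen so that
\begin{equation}
\Sym\Theta=k!\,\Lambda.\label{little}
\end{equation}
This is a rational identity of Littlewood type. Identities of this kind for Hall--Littlewood
functions are classical \cite[III.5]{Mac}, and their higher spin versions follow from the
reflection equation \cite{GK}. A similar product occurs for half-flat initial data \cite{OQR}.
We give a direct proof of \eqref{little}.

Let $T=\Sym\Theta/k!$. Using $\Sym1=c_i!$ inside each group of equal indices, we get
\begin{equation}
T(z)=\sum_{j\in\mathbb Z_{\ge0}^k}\ \prod_{a,b:\ j_a<j_b}\frac{z_a-z_b+1}{z_a-z_b}\prod_as_a^{j_a}.
\end{equation}
Sorting the terms by the set $\cJ=\{a:j_a\ge1\}$ gives the recurrence
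\begin{equation}
T(z)=\sum_{\cJ\subset\{1,\dots,k\}}T(z_\cJ)\prod_{b\in\cJ}s_b
\prod_{a\notin\cJ,\ b\in\cJ}\frac{z_a-z_b+1}{z_a-z_b},\qquad T(\emptyset)=1.\label{recT}
\end{equation}
It determines $T$, because $s_1\cdots s_k\ne1$. Let $R_k$ be the right side of \eqref{recT} with
$\Lambda$ in place of $T$, and write $\Lambda_k=\Lambda(z_1,\dots,z_k)$. We show by induction
that $R_k=\Lambda_k$.

The rational function $R_k$ is symmetric, so its apparent simple poles at $z_a=z_b$ cancel. As
a function of $z_k$ it is bounded at infinity and has at most simple poles, at $0$ and at
$-z_a$. The terms with $k\notin\cJ$ and with $k\in\cJ$ tend to $R_{k-1}$ and $-R_{k-1}/2$ as
$z_k\to\infty$. The pole at $0$ needs $k\in\cJ$, and the pole at $-z_{k-1}$ needs $k-1,k\in\cJ$.
In both residues the factor carried by any other variable $z_a$ is the same for $a\in\cJ$ and
for $a\notin\cJ$. Hence, with $w=z_{k-1}$,
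\begin{gather}
\lim_{z_k\to\infty}R_k=\frac12R_{k-1},\qquad
\Res_{z_k=0}R_k=\frac\mu2\,R_{k-1}\prod_{a<k}\frac{z_a+1}{z_a},\nonumber\\
\Res_{z_k=-w}R_k=\frac{w^2-\mu^2}{4w^2}\,R_{k-2}\prod_{a<k-1}\frac{(z_a+1)^2-w^2}{z_a^2-w^2}.
\end{gather}
The product $\Lambda_k$ satisfies the same three relations. By symmetry and Liouville's theorem
$R_k=\Lambda_k$, and \eqref{little} is proved.

Thus $\Theta$ can be replaced by $\Lambda$ in \eqref{mom1}. All factors containing $z_a+z_b$
cancel, and we obtain
\begin{equation}
\E A_t(x)^k=(\nu)_k\,\big\langle g(z_1)\cdots g(z_k)\big\rangle.\label{mom2}
\end{equation}

\section{The reflection principle}

We now show that $\widetilde\sP_{0,t}(x,1)$ also has the moments \eqref{mom2}. For $\eta=\mu$
this formula is known \cite{BC17,TLD}, and we follow the Bethe ansatz argument of \cite{BC17}.

Let $Z_{i,j}$ be the probability that the walk on $\mathbb Z$ arrives at $1$ at time $t$, when it
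starts from the point where $i$ upward and $j$ downward steps are needed. Then
$\widetilde\sP_{0,t}(x,1)=Z_{n-1,m}$. We have $Z_{0,0}=1$, and $Z_{i,j}=0$ if $i<0$ or $j<0$. In
the other cases
\begin{equation}
Z_{i,j}=B_{i,j}Z_{i-1,j}+(1-B_{i,j})Z_{i,j-1},\qquad B_{i,j}\sim\Bet(\beta_j,\mu),\label{recZ}
\end{equation}
with independent $B_{i,j}$, where $\beta_0=\eta$ and $\beta_j=\mu$ for $j\ge1$. For $s\ge0$,
$i_a+j_a=s$ and $-1\le j_1\le\dots\le j_k\le s+1$, the mixed moments are
\begin{equation}
\E\prod_aZ_{i_a,j_a}=(\nu)_k\Big\langle\prod_ag_{i_a,j_a}(z_a)\Big\rangle,\qquad
g_{i,j}(z)=\frac{z^{i+j}}{(z-\mu)^{i+1}\prod_{l=0}^j(z+\beta_l)}.\label{momZ}
\end{equation}

We first check the boundary cases. If $j_k=s+1$, there is no pole inside $\gamma_k$. If
$j_1=-1$, there is no pole outside $\gamma_1$ and the integrand is $O(z_1^{-2})$. In both cases
the integral vanishes, as it should. If $s=0$ and all $j_a=0$, the successive residues at
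$z_k=\mu$, $z_{k-1}=\mu+1,\dots$ give the value $1/(\nu)_k$.

For the induction in $s$ we apply \eqref{recZ} to each group of equal indices $(i,j)$. Let the
group have size $c$, call its variables $z_1,\dots,z_c$, and put $\beta=\beta_j$. We have
$g_{i,j}:g_{i,j-1}:g_{i-1,j}=z:(z+\beta):(z-\mu)$. So it is enough to show that the polynomial
\begin{equation}
z_1\cdots z_c-\sum_{l=0}^c\binom cl\frac{(\beta)_l(\mu)_{c-l}}{(\beta+\mu)_c}
\prod_{a\le c-l}(z_a+\beta)\prod_{a>c-l}(z_a-\mu)\label{cluster}
\end{equation}
gives zero in \eqref{nested} when multiplied by a function symmetric in $z_1,\dots,z_c$.

If $\Psi$ is symmetric in $z_a,z_{a+1}$, then $\Sym[(z_a-z_{a+1}-1)\Psi]=0$. Therefore, in any
monomial of \eqref{cluster} which contains $z_{a+1}$ but not $z_a$, we may replace $z_{a+1}$ by
$z_a-1$. This reduces \eqref{cluster} to a combination of the monomials $z_1\cdots z_l$,
$0\le l\le c$, and does not change its values on the line $z_a=w+c-a$. On that line the
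monomials have different degrees in $w$, while \eqref{cluster} vanishes by the
Pfaff--Saalsch\"utz sum \eqref{saal} with $a=\beta$, $b=w-\mu$, $e=w+\beta$. So the combination
is zero, and \eqref{momZ} follows.

Since $g_{n-1,m}=g$, the two sides of \eqref{refl} have the same moments. They are bounded
random variables, so \eqref{refl} is proved.

Next we show that the alternating sum is comparable with its first term. For $x\ge2$,
\begin{equation}
0<A_t(x)\le\sP_{0,t}(x,1),\qquad
\E\log\frac{\sP_{0,t}(x,1)}{A_t(x)}\le\psi(2\mu)-\psi(\mu).\label{compare}
\end{equation}
Two walkers started at sites of the same parity cannot pass each other without meeting, so they
can be coupled to stay ordered. As $1$ is the lowest odd site, $\sP_{s,t}(y,1)$ is
nonincreasing in $y$ along the sites of the relevant parity. Put
\[
Q(y)=\sP_{1,t}(y,1),\qquad\Delta_j=Q(x+2j-1)-Q(x+2j+1)\ge0.
\]
The first step of the walk gives
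$\sP_{0,t}(x+2j,1)=(1-W_{0,x+2j})\Delta_j+\sum_{i>j}\Delta_i$. Hence
\begin{equation}
A_t(x)=\sum_{j\ge0}B_j\Delta_j\le\sP_{0,t}(x,1)\le\sum_{j\ge0}\Delta_j,\label{AB}
\end{equation}
where $B_j=1-W_{0,x+2j}$ for even $j$ and $B_j=W_{0,x+2j}$ for odd $j$. Each $B_j$ has the law
$\Bet(\mu,\mu)$ and is independent of the $\Delta$'s. Concavity of the logarithm, applied with
the weights $\Delta_j/\sum_i\Delta_i$, and the formula $\E\log B_j=\psi(\mu)-\psi(2\mu)$ give
\eqref{compare}.

By Markov's inequality it is now enough to prove \eqref{main} with $A_t(x_t)$ in place of
$\sP_{0,t}(x_t,1)$.

\section{A determinant for the generating function}

As in \cite{BR}, we remove the factor $(\nu)_k$ by using a Bessel generating function. For real
$r$ let
\begin{equation}
D(r)=\E F_\nu\big(e^{It-r}A_t(x)\big),\qquad F_\nu(X)=\sum_{k\ge0}\frac{(-X)^k}{k!\,(\nu)_k}.
\end{equation}
Let $\gamma$ be a small circle around $\mu$. Formula \eqref{mom2} and the expansion
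\eqref{strings} give
\begin{equation}
D(r)=\det(1+K)_{L^2(\gamma)},\qquad
K(w,w')=\sum_{k\ge1}\frac{(-e^{It-r})^k\,g(w)\cdots g(w+k-1)}{w+k-w'}.\label{detK}
\end{equation}
All series converge, because $g(z)=O(z^{-2})$. The poles at $w'=w+k$ prevent us from enlarging
$\gamma$. They are the source of the restriction on the velocity in \cite{BC17,Kor,OPR}. To
avoid them we pass to a kernel on the real line with a Fermi-type factor, as was done for
polymers in \cite{IS,CC}. The usual Fermi factor would lead to a divergent integral here, so we
modify it.

Introduce the functions
\begin{gather}
H(z)=\frac{e^{Itz}\,\Gamma(z)^t\,\Gamma(2z+2)}{\Gamma(z-\mu)^n\,\Gamma(z+\mu)^m\,\Gamma(z+\eta)},\\
\sigma(u,w)=-\sum_{k\ge1}\frac{(-e^u)^k}{(2w+2)_{2k}}
=(2w+1)\int_0^1(1-s)^{2w}\big(1-\cos(e^{u/2}s)\big)\,ds.\label{sigma}
\end{gather}
The integral shows that, uniformly for $w$ in compact subsets of $\re w>0$,
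\begin{equation}
|\sigma(u,w)|\le C\min(1,e^u),\qquad\lim_{u\to+\infty}\sigma(u,w)=1.\label{sigmab}
\end{equation}
The function $H$ is holomorphic for $\re z>0$. Its zeros there are the points $\mu_j=\mu-j$,
$0\le j\le J=\lceil\mu\rceil-1$, and each has order $n$. Since $n+m=t+1$, Stirling's formula
gives, for $\re z\ge\epsilon>0$,
\begin{equation}
H(z)=O\big(e^{u_0\re z}|z|^{-d}\big),\qquad u_0=It+\log4,\qquad d=(x-2)\mu+\eta-\tfrac52.
\label{Hdecay}
\end{equation}
From now on $x$ is so large that $d>0$.

Let $\cC$ be any closed contour in $\re w>0$ which winds once around each $\mu_j$, and let the
line $\re z=c$ lie to its right. The formula we need is
\begin{gather}
D(r)=\sum_{\ell\ge0}\frac{(-1)^\ell}{\ell!}\int_{\mathbb R^\ell}
\det\big[L(u_a,u_b)\big]_{a,b=1}^\ell\,du_1\cdots du_\ell,\label{detL}\\
L(u,u')=\oint_\cC\frac{dw}{2\pi\ii}\int_{c+\ii\mathbb R}\frac{dz}{2\pi\ii}\,
\frac{H(z)}{H(w)}\,\frac{e^{u'w-uz}}{z-w}\,\sigma(u'-r,w).\label{defL}
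\end{gather}

We first prove it with $\gamma$ in place of $\cC$. Put
\begin{equation}
\phi_w(u)=\int_{c+\ii\mathbb R}\frac{H(z)e^{-uz}}{z-w}\,\frac{dz}{2\pi\ii},\qquad c>\re w.
\end{equation}
By \eqref{Hdecay} this function vanishes for $u>u_0$ and is $O(e^{-cu})$ for every $c>\re w$.
Fourier inversion gives $\int e^{uz}\phi_w(u)\,du=H(z)/(z-w)$ for $\re z>\re w$. The numerator
in \eqref{detK} equals $(-e^{-r})^kH(w+k)/\big(H(w)(2w+2)_{2k}\big)$. Therefore
\begin{equation}
K(w,w')=-\frac1{H(w)}\int_{\mathbb R}\sigma(u-r,w)\,e^{uw}\phi_{w'}(u)\,du.\label{Kfact}
\end{equation}
Taking $c=\mu+1/2$, we see that this integral converges absolutely and uniformly on
$\gamma\times\gamma$. We substitute \eqref{Kfact} into the Fredholm series and integrate over
the $w$'s first. This gives \eqref{detL} for the contour $\gamma$.

It remains to show that the poles $\mu_1,\dots,\mu_J$ do not change the determinant. Taking
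residues in \eqref{defL}, we get a kernel of finite rank,
\begin{equation}
L(u,u')=\sum_{j=0}^J\sum_{i=0}^{n-1}a_{ji}(u)\,
\partial_w^i\big[e^{u'w}\sigma(u'-r,w)\big]_{w=\mu_j},\qquad
a_{ji}(u)=\Res_{w=\mu_j}\frac{(w-\mu_j)^i\phi_w(u)}{i!\,H(w)}.
\end{equation}
The transform $\int e^{uz}a_{ji}(u)\,du$ is $H(z)$ times the principal part of
$(z-\mu_j)^i/(i!\,H(z))$ at $\mu_j$. This product is holomorphic in the whole half-plane
$\re z>0$, so $a_{ji}(u)=O(e^{-cu})$ for every $c>0$. It equals
$(z-\mu_j)^i/i!+O((z-\mu_j)^n)$ near $\mu_j$, and it vanishes to order $n$ at the other zeros of
$H$. Consequently
\begin{equation}
\int a_{ji}(u)\,\partial_w^{i'}e^{uw}\big|_{w=\mu_{j'}}du=\delta_{jj'}\delta_{ii'}.\label{biorth}
\end{equation}
So the right side of \eqref{detL} is the determinant of the finite matrix with entries
\begin{equation}
\int a_{ji}(u)\,\partial_w^{i'}f_w(u)\big|_{w=\mu_{j'}}du,\qquad
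f_w(u)=e^{uw}\big(1-\sigma(u-r,w)\big).
\end{equation}
The series \eqref{sigma} gives the difference equation
\begin{equation}
f_w(u)+\frac{e^{-r}}{(2w+2)(2w+3)}\,f_{w+1}(u)=e^{uw}.
\end{equation}
Thus, by adding columns of the block $j'-1$ to those of the block $j'$, we can replace $f_w$ by
$e^{uw}$ in the block $j'$. We do this for $j'=J,J-1,\dots,1$. By \eqref{biorth} these columns
become columns of the identity matrix. What is left is the minor $j=j'=0$, which is the
determinant for the contour $\gamma$. This proves \eqref{detL}.

\section{Construction of the contours}

We begin with the critical point. For real $z>\mu$,
\begin{equation}
h''(z)=\int_0^\infty\frac{s\,e^{-sz}}{1-e^{-s}}\,(1-e^{-\mu s})(q-pe^{\mu s})\,ds.
\end{equation}
The integrand has the sign of $s_0-s$, where $s_0=\mu^{-1}\log(q/p)$. Hence $e^{s_0z}h''(z)$ has
a positive derivative. Also $h''\to-\infty$ as $z\downarrow\mu$, and $h''\sim v\mu/z^2$ at
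infinity. So $h''$ has exactly one zero $\theta>\mu$, and $h'''(\theta)>0$.

The function $U=\re h$ is symmetric under complex conjugation and subharmonic for $\re z>0$. On
the closed half-plane it is continuous with values in $[-\infty,\infty]$. It equals $+\infty$ at
$0$, equals $-\infty$ at the points $\mu_j$, and is finite elsewhere. For large $z$,
\begin{equation}
h'(z)=I-\frac{v\mu}z+O(z^{-2}),\qquad U(z)=I\re z-v\mu\log|z|+O(1).\label{Uinf}
\end{equation}
In particular there is $Y>0$ such that $U(a+\ii y)$ decreases in $y$ for $y\ge Y$ and
$0\le a\le\theta$. On the two sides of this strip more is true:
\begin{equation}
\partial_yU(\theta+\ii y)<0,\qquad\partial_yU(\ii y)<0\qquad\text{for all }y>0.\label{mono}
\end{equation}
The first inequality is the descent property used in \cite{BC17}, and we include its proof. Both
follow from
\begin{equation}
\partial_yU(a+\ii y)=-y\big[S(a)-pS(a-\mu)-qS(a+\mu)\big],\qquad
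S(a)=\sum_{k\ge0}\frac1{(a+k)^2+y^2}.\label{dU}
\end{equation}

For $a>0$ the ratio $S'(a)/\psi''(a)$ is the mean of $(a+k)^4/((a+k)^2+y^2)^2$ with weights
proportional to $(a+k)^{-3}$. The averaged quantity increases in $a$ and in $k$. A larger $a$
also shifts the weights towards larger $k$, because $(a+k)/(a'+k)$ increases in $k$ for $a'>a$.
So the ratio increases strictly with $a$. Since $\psi'$ decreases, $S$ is a strictly concave
function of $\psi'$. The equation $h''(\theta)=0$ says that
$\psi'(\theta)=p\psi'(\theta-\mu)+q\psi'(\theta+\mu)$. By Jensen's inequality the bracket in
\eqref{dU} is positive at $a=\theta$.

At $a=0$ the bracket equals
\begin{equation}
v\big[S(0)-S(\mu)\big]+p\Big[\Pi(0)-\Pi(\mu)+\frac1{y^2}-\frac1{\mu^2+y^2}\Big],
\end{equation}
where
\[
\Pi(a)=\sum_{k\in\mathbb Z}\frac1{(a+k)^2+y^2}
=\frac\pi y\,\frac{\sinh2\pi y}{\cosh2\pi y-\cos2\pi a}\le\Pi(0).
\]
It is again positive, and \eqref{mono} is proved.

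We will use two kinds of polygonal lines with finitely many sides. Both lie in the strip
$0<\re z\le\theta+1$ and avoid the points $\mu_j$. A \emph{$z$-contour} has only horizontal and
vertical sides and runs from $-\ii\infty$ to $+\ii\infty$. A \emph{$w$-contour} is closed, has no
horizontal or vertical sides, and winds once around each $\mu_j$. Thus a side of one kind is
never parallel to a side of the other. Let us note that a path in the closed upper half-plane
from $\theta$ to a point of $(0,\mu_J)$, closed up by its mirror image, winds once around each
$\mu_j$ that it avoids.

First, there is a $w$-contour $\cC_0$ in $\re w\le\theta$ which passes through $\theta$ once,
along the rays $\theta+\mathbb R_+e^{\pm2\pi\ii/3}$, and satisfies
\begin{equation}
U(w)-U(\theta)\ge c\,|w-\theta|^3,\qquad w\in\cC_0,\label{C0}
\end{equation}
with some $c>0$. Near $\theta$ on the rays, \eqref{C0} follows from Taylor's formula. Let
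$\Omega$ be the component of the set $\{0<\re z<\theta,\ U(z)>U(\theta)\}$ which contains the
initial part of the upper ray. It is bounded by \eqref{Uinf}. By the maximum principle it has a
boundary point where $U>U(\theta)$. This point is not inside the strip, and by \eqref{mono} it
is not on the line $\re z=\theta$. So it is a point $\ii y$ of the imaginary axis. By
\eqref{mono} we have $U>U(\theta)$ on the segment from $\ii y$ to $0$, and hence near this
segment. Therefore $\Omega$ contains all small positive numbers.

We join the ray to such a number inside $\Omega$ and reflect the parts of this path which lie
below the real axis. We then approximate it by a polygon and add the mirror image. Away from
$\theta$ the inequality \eqref{C0} holds by compactness.

Second, let $U_\lambda(z)=U(z)-\lambda\re z$ for real $\lambda$. There is a number
$\kappa(\lambda)$ such that for every $\epsilon>0$ one can find a $z$-contour $\cD$ and a
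$w$-contour $\cC$ with
\begin{equation}
U_\lambda<\kappa(\lambda)+\epsilon\ \text{ on }\cD,\qquad
U_\lambda>\kappa(\lambda)-\epsilon\ \text{ on }\cC.\label{minimax}
\end{equation}
To prove this, consider the rectangle $[0,\theta]\times[0,Y]$. Define $\kappa$ as the supremum of
$\min U_\lambda$ over the paths in it which join the left side to the right side. It is finite,
since it lies between the minimum over the top side and $U_\lambda(\theta)$.

Take such a path with $U_\lambda>\kappa-\epsilon$. By \eqref{mono} we can continue it down the
two sides to $0$ and to $\theta$ and keep the inequality. After a small perturbation, this path
and its mirror image give $\cC$.

On the other hand, the open sets $\{U_\lambda>\kappa\}$ and $\{U_\lambda<\kappa+\epsilon\}$ cover
the rectangle, and the first contains no path from left to right. By the crossing property of
Appendix A, the second contains a path from bottom to top. We approximate it by a path with
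horizontal and vertical sides and continue it upwards, where $U_\lambda$ decreases. Adding the
mirror image gives $\cD$.

\section{The large time limit}

Let $x=x_t$ and $\tau=\omega t^{1/3}$. We will show that for each $M>0$
\begin{equation}
\limsup_{t\to\infty}\ \sup_{r\ge-M\tau}|D(r)|<\infty,\qquad\text{and}\qquad
D(r)\to F_{\rm GUE}(\xi_0)\ \text{ if }\ r/\tau\to\xi_0.\label{Dlim}
\end{equation}
Below $t$ is large, $r\ge-M\tau$, and the constants do not depend on $t$, $r$, $u$, $u'$.

We have $|H|=e^{tU}|\rho_t|$, where
\[
\rho_t(z)=\frac{\Gamma(2z+2)}{\Gamma(z+\eta)}\,\Gamma(z-\mu)^{pt-n}\,\Gamma(z+\mu)^{qt-m}.
\]
The two exponents are bounded and their sum is $-1$. So $|\rho_t|^{\pm1}$ are bounded on compact
subsets of $\re z>0$ which avoid the $\mu_j$. In addition $|\rho_t|$ grows at most polynomially
in vertical strips, and $\rho_t(z)/\rho_t(w)\to1$ as $z,w\to\theta$. All of this is uniform in
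$t$.

For a $z$-contour $\cD$ and a $w$-contour $\cC$ put
\begin{equation}
\alpha_\cD(u)=\sup_{z\in\cD}\,(1+|z|)\big|H(z)e^{-uz}\big|,\qquad
\beta_\cC(u)=\min(1,e^{u-r})\sup_{w\in\cC}\Big|\frac{e^{uw}}{H(w)}\Big|.
\end{equation}
Then, whether or not the contours intersect,
\begin{equation}
|L(u,u')|\le C\,\alpha_\cD(u)\,\beta_\cC(u').\label{general}
\end{equation}
The constant depends only on the contours and is uniform under small translations of them.

Indeed, move the $z$-integration in \eqref{defL} to $\cD$. The new double integral satisfies
\eqref{general}, because $\iint(1+|z|)^{-1}|z-w|^{-1}|dz||dw|$ is finite for nonparallel sides.
The residue at $z=w$ adds the integral of $\sigma(u'-r,w)e^{(u'-u)w}$ over $\cC$, multiplied by a
bounded integer which is locally constant on $\cC\setminus\cD$. If the contours are disjoint,
this term is zero. Otherwise it is a finite sum of integrals over arcs with ends in
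$\cC\cap\cD$. We replace each arc by its chord, on which $|e^{(u'-u)w}|$ is largest at an end
$w_*$. Since $w_*$ lies on both contours, the factorization
\[
e^{(u'-u)w_*}=H(w_*)e^{-uw_*}\cdot e^{u'w_*}/H(w_*)
\]
and \eqref{sigmab} give \eqref{general}.

Thus we may choose $\cD$ according to $u$ alone and $\cC$ according to $u'$ alone. We divide the
real line into three regions by constants $0<\delta<N$.

\emph{The region $u\ge-\delta t$.} We take $\cD=\theta+\tau^{-1}+\ii\mathbb R$ and
$\cC=\cC_0-\tau^{-1}$. For $z=\theta+\tau^{-1}+\ii y$ and $w=w_0-\tau^{-1}$ with $w_0\in\cC_0$,
\begin{equation}
(1+|z|)\Big|\frac{H(z)}{H(\theta)}\Big|\le\frac C{1+\tau^2y^2},\qquad
\Big|\frac{H(\theta)}{H(w)}\Big|\le Ce^{-c\tau^3|w_0-\theta|^3}.\label{edge}
\end{equation}
For small $a$ and $y$ we have $\re h'(\theta+a+\ii y)\le\omega^3(2a^2-y^2/2)$. Integrating in $a$
and using \eqref{mono} gives $t(U(z)-U(\theta))\le1-\tau^2y^2/2$. For the remaining $y$, formulas
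\eqref{Uinf} and \eqref{mono} give $U(z)-U(\theta)\le-c\log(2+|y|)$. This proves the first bound.
The second follows from \eqref{C0} and the estimate $|h'(w)|\le C|w-\theta|^2$ near $\cC_0$.

Write $u=\tau\xi$ and $\xi_-=\max(-\xi,0)$. We have
$|e^{uw}|\le\exp(\theta u-\xi+\xi_-\tau|w_0-\theta|)$ and
\[
\xi_-\tau|w_0-\theta|\le\tfrac c2\,\tau^3|w_0-\theta|^3+C_1\xi_-^{3/2},
\]
with $c$ taken from \eqref{edge}. In this region we define
\begin{equation}
\alpha(u)=|H(\theta)|\,e^{-\theta u-\xi},\qquad
\beta(u)=\frac{\min(1,e^{u-r})}{\tau|H(\theta)|}\,e^{\theta u-\xi+C_1\xi_-^{3/2}}.
\end{equation}
Then $\alpha_\cD\le C\alpha$ and $\beta_\cC\le C\tau\beta$. Suppose that $u$ and $u'$ both lie in
the region. The line $\cD$ is to the right of $\cC$, we have $|z-w|\ge2/\tau$, and by
\eqref{edge} each integration contributes a factor $C/\tau$. Hence
\begin{equation}
|L(u,u')|\le C\,\alpha(u)\,\beta(u').\label{product}
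\end{equation}
We fix $\delta$ so small that $C_1\xi_-^{1/2}\le\tau/4$ in this region. Then
\begin{equation}
\tau\alpha(u)\beta(u)\le Ce^{-2\xi}\quad(\xi\ge-2M),\qquad
\tau\alpha(u)\beta(u)\le e^{-(\tau/4-2)|\xi|}\quad(\xi<-2M).\label{dom1}
\end{equation}

\emph{The region $u<-Nt$.} Here and in the next region $e^{u-r}\le e^{-|u|/2}$. We take
$\cC=\cC_0$ and $\cD=a+\ii\mathbb R$ with a fixed $0<a<\min(1/4,\mu_J)$. Then
$\alpha_\cD\beta_\cC\le e^{Ct-|u|/4}$. We fix $N$ so large that this is at most $e^{-|u|/8}$.

\emph{The region $-Nt\le u<-\delta t$.} Put $\epsilon=\delta/16$. Choose finitely many $\lambda$
such that each point of $[-N,-\delta]$ is within $\epsilon/(\theta+1)$ of one of them. We use the
contours \eqref{minimax} for the $\lambda$ nearest to $u/t$. Then $U_{u/t}<\kappa+2\epsilon$ on
$\cD$ and $U_{u/t}>\kappa-2\epsilon$ on $\cC$. By \eqref{Uinf}, a fixed power of $e^U$ absorbs the
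polynomial factors on $\cD$. The number $\kappa$ cancels in the product, and
\[
\alpha_\cD(u)\beta_\cC(u)\le Ce^{4\epsilon t-|u|/2}\le Ce^{-|u|/8}.
\]

For $u<-\delta t$ we define $\alpha=\tau\alpha_\cD$ and $\beta=\beta_\cC$. Only finitely many
contours and their small translates have been used. So, by \eqref{general}, the bound
\eqref{product} holds for all real $u,u'$. Moreover,
\begin{equation}
\int_{u<-\delta t}\alpha(u)\beta(u)\,du\le C\tau e^{-\delta t/8}\to0.\label{dom2}
\end{equation}
By Hadamard's inequality the determinant in \eqref{detL} is at most
$C^\ell\ell^{\ell/2}\prod_a\alpha(u_a)\beta(u_a)$ in modulus. Together with \eqref{dom1} and
\eqref{dom2}, this proves the first part of \eqref{Dlim}. It also allows us to pass to the limit
under the sum and the integrals in \eqref{detL}.

To find the limit, substitute $z=\theta+Z/\tau$ and $w=\theta+W/\tau$ in \eqref{defL}. Then
$H(z)/H(w)\to e^{Z^3/3-W^3/3}$. By \eqref{sigmab}, \eqref{edge} and dominated convergence,
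\begin{equation}
\tau\,e^{\theta\tau(\xi-\xi')}L(\tau\xi,\tau\xi')\to K_{\rm Ai}(\xi,\xi')\,\mathbf 1_{\xi'>\xi_0},
\qquad\xi'\ne\xi_0,
\end{equation}
where $K_{\rm Ai}$ is the Airy kernel \eqref{airy}. The exponential factor does not change the
determinants, and \eqref{Dlim} is proved.

Finally we pass from $D$ to the law of $\chi_t=(\log A_t(x_t)+It)/\tau$. The function $F_\nu$ is
unbounded when $\nu<1/2$, so we raise its index:
\begin{equation}
F_{\nu+1}(X)=\nu\int_0^1s^{\nu-1}F_\nu(sX)\,ds=\Gamma(\nu+1)\,X^{-\nu/2}J_\nu(2\sqrt X),
\end{equation}
where $J_\nu$ is the Bessel function. The two parts of \eqref{Dlim} give
\begin{equation}
\E F_{\nu+1}\big(e^{\tau(\chi_t-\xi)}\big)=\nu\int_0^1s^{\nu-1}D(\tau\xi-\log s)\,ds
\to F_{\rm GUE}(\xi).\label{smooth}
\end{equation}
Since $J_\nu$ is bounded, the function $F_{\nu+1}(e^u)-\mathbf 1_{u\le0}$ is bounded and
integrable on $\mathbb R$. So the left side of \eqref{smooth} differs from
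$\mathbb P(\chi_t\le\xi)$ by $O(1/\tau)$ in $L^1(d\xi)$. Hence the integral of
$\mathbb P(\chi_t\le\xi)$ over any bounded interval tends to the integral of $F_{\rm GUE}$.
Distribution functions are monotone and $F_{\rm GUE}$ is continuous, so the convergence is
pointwise. In view of \eqref{compare}, this completes the proof of \eqref{main}.

\section{Time reversal}

The remaining statements follow from the invariance of Dirichlet environments under time
reversal, due to Sabot and Tournier (see \cite{ST}). In our case it takes the following form.

Put independent gamma masses $G_0(y)$ of shapes $\varpi(y)$ on the sites, independently of the
environment, and let $G_s(y)=\sum_xG_0(x)\sP_{0,s}(x,y)$. By the beta--gamma property of
Appendix A, the flows $G_0(y)W_{0,y}$ and $G_0(y)(1-W_{0,y})$ along the directed edges are
independent gamma variables. Their shape is $\eta$ on the two edges between $0$ and $1$, and
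$\mu$ on all other edges.

Let $\widehat W_{s,y}$ be the fraction of $G_s(y)$ which has just arrived from $y+1$. Applying the
same property to the incoming flows and using induction, we find that $G_s$ has the law of $G_0$
and is independent of $\widehat W_{1,\cdot},\dots,\widehat W_{s,\cdot}$. We also find that the
$\widehat W_{s,y}$ are independent and have the laws of the $W_{s,y}$. Let $\widehat\sP$ be the
$t$-step transition probability in the environment
$\widehat W_{t,\cdot},\dots,\widehat W_{1,\cdot}$. It has the law of $\sP_{0,t}$, and multiplying
the weights along each path gives
\begin{equation}
G_t(1)\,\widehat\sP(1,y)=G_0(y)\,\sP_{0,t}(y,1).
\end{equation}
By the monotonicity established in Section 4,
\begin{equation}
\frac{G_0(x)}{G_t(1)}=\frac{\widehat\sP(1,x)}{\sP_{0,t}(x,1)}
\le\frac{\sum_{y\ge x}\widehat\sP(1,y)}{\sP_{0,t}(x,1)}\le\frac1{G_t(1)}\sum_{y\le t+1}G_0(y).
\end{equation}
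The logarithms of the outer terms are $O(\log t)$ in probability. Therefore \eqref{main} also
holds for $\sP_{0,t}(1,x_t)$ and for $\sum_{y\ge x_t}\sP_{0,t}(1,y)$.

This has a consequence for first passage times, which were studied by physical arguments in
\cite{HCC}. Let $\eta=\mu$, and put $V_s(y)=\sum_{y'>y}\sP_{0,s}(1,y')$ for even $y+s$. Then
$V_s(0)=1$, $V_0(y)=0$ for $y\ge2$, and
\begin{equation}
V_{s+1}(y)=W_{s,y}V_s(y-1)+(1-W_{s,y})V_s(y+1),\qquad y\ge1.
\end{equation}
This is the backward equation for reaching $0$ from $y$ within $s+1$ steps, in an environment of
independent $\Bet(\mu,\mu)$ variables. So \eqref{main} also holds for the quenched probability
that the homogeneous walk on $\mathbb Z$ visits a given site at distance $vt+O(1)$ by time $t$.

We now turn to \eqref{gammalim}. Taking the means of the flows shows that $\varpi$ is invariant
for the averaged walk. Hence
\[
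M_N(y)=\sum_x\varpi(x)\,\sP_{-N,0}(x,y)
\]
is a nonnegative martingale in $N$, and it has an almost sure limit $M_\infty(y)$. The quantity
$\epsilon_N=\max_x\sP_{-N,0}(x,y)$ is nonincreasing, because each additional step takes convex
combinations. By the ordering of walkers, it is at most the probability to end in $[0,y]$ from
the lowest site of the right parity. The mean of this probability tends to zero, since the
averaged walk is null recurrent. So $\epsilon_N\to0$ almost surely. The sum in \eqref{gammalim}
is $M_N(y)+O(\epsilon_N)$, and it therefore converges to $M_\infty(y)$.

To identify the law, place the gamma masses at time $-N$. At time $0$ they are independent gamma
variables of shapes $\varpi(y)$. Given the environment, the mass at $y$ has mean $M_N(y)$ and
variance at most $\epsilon_NM_N(y)$. Thus it converges in probability to $M_\infty(y)$, and the
$M_\infty(y)$ have the stated joint law.

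\section{Conclusion}

We have shown that the alternating sum \eqref{defA} for the half-space beta walk has the law of
a transition probability on the whole line. This replaces the series of \cite{BR} by the
Fredholm determinant \eqref{detL} and proves the conjectured Tracy--Widom limit \eqref{main} for
all $\mu$, $\eta$ and $v$. Neither the rate function nor the limit law depends on the boundary
parameter.

Our proof of \eqref{refl} compares moments, and it concerns one starting point at a time. A
proof by a transformation of the environment might give information on joint laws. One can also
ask for a version of \eqref{refl} with inhomogeneous parameters, as in \cite{BW}, and for a
$q$-deformation based on the identities of \cite{GK}.

We have kept the velocity fixed. The identity \eqref{refl} and the bound \eqref{compare} hold
uniformly in $x\ge2$ and $t$, so they also apply when $v\to0$. The estimates of Sections 6 and 7
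use compactness and would have to be made quantitative in that regime.

\appendix
\section{Standard facts}

The Pfaff--Saalsch\"utz sum can be written as
\begin{equation}
\sum_{l=0}^c\binom cl(a)_l(b)_l(e-a-b)_{c-l}(e+l)_{c-l}=(e-a)_c(e-b)_c.\label{saal}
\end{equation}

Let $g$ be a rational function whose only pole in $\re z>0$ is $\mu$, and let $\gamma$ be a small
circle around $\mu$. Shrinking the contours in \eqref{nested} gives \cite{BC14,BBC16}
\begin{equation}
\frac{\langle g(z_1)\cdots g(z_k)\rangle}{k!}=\sum_{\ell\ge1}\frac1{\ell!}
\sum_{\substack{k_1+\dots+k_\ell=k\\k_a\ge1}}\oint_{\gamma^\ell}
\det\Big[\frac1{w_a+k_a-w_b}\Big]\prod_{a=1}^\ell g(w_a)\cdots g(w_a+k_a-1)\frac{dw_a}{2\pi\ii}.
\label{strings}
\end{equation}

The GUE Tracy--Widom distribution \cite{TW} is
$F_{\rm GUE}(\xi)=\det(1-K_{\rm Ai})_{L^2(\xi,\infty)}$, where
\begin{equation}
K_{\rm Ai}(\xi,\xi')=\int\frac{dW}{2\pi\ii}\int_{1+\ii\mathbb R}\frac{dZ}{2\pi\ii}\,
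\frac{e^{Z^3/3-W^3/3-\xi Z+\xi'W}}{Z-W}\label{airy}
\end{equation}
and $W$ runs upwards along the rays $-1+\mathbb R_+e^{\pm2\pi\ii/3}$.

The crossing property states the following. If a closed rectangle is covered by two relatively
open sets, then the first contains a path from the left side to the right side, or the second
contains a path from the bottom to the top. It is the Hex theorem \cite{Gale} applied to a fine
grid.

The beta--gamma property states the following. Positive variables $G,G'$ are independent gamma
variables of shapes $a,b$ if and only if $G+G'$ and $G/(G+G')$ are independent, with the gamma
law of shape $a+b$ and the law $\Bet(a,b)$. All gamma laws have unit scale.

\section{An example}

The first case where \eqref{refl} is more than a relabelling of the environment is $t=3$, $x=2$.
Let $B_0,B_1,b,c\sim\Bet(\mu,\mu)$ and $E\sim\Bet(\eta,\mu)$ be independent. By \eqref{AB} and
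\eqref{recZ} the identity reads
\begin{equation}
cEB_0+(1-c)\big(bB_0+(1-b)B_1\big)\overset d=cB_1B_0+(1-c)\big(bB_0+(1-b)E\big).
\end{equation}
For $\mu=1$ a direct calculation shows that both sides have the first two moments
\begin{equation}
\frac14+\frac\eta{4(\eta+1)},\qquad\frac{11}{108}+\frac{7\eta}{72(\eta+1)}+\frac\eta{9(\eta+2)}.
\end{equation}

\begin{thebibliography}{99}
\bibitem{Pov} A.~M. Povolotsky, On the integrability of zero-range chipping models with
factorized steady states, J. Phys. A 46 (2013) 465205.
\bibitem{BC17} G. Barraquand and I. Corwin, Random-walk in Beta-distributed random environment,
Probab. Theory Related Fields 167 (2017) 1057--1116.
\bibitem{TW} C.~A. Tracy and H. Widom, Level-spacing distributions and the Airy kernel,
Comm. Math. Phys. 159 (1994) 151--174.
\bibitem{Kor} S. Korotkikh, Hidden diagonal integrability of $q$-Hahn vertex model and Beta
polymer model, arXiv:2105.05058.
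\bibitem{OPR} G. Oviedo, G. Panizo and A.~F. Ram\'irez, Second order cubic corrections of large
deviations for perturbed random walks, arXiv:2108.02877.
\bibitem{TLD} T. Thiery and P. Le Doussal, Exact solution for a random walk in a time-dependent
1D random environment: the point-to-point Beta polymer, arXiv:1605.07538.
\bibitem{BR} G. Barraquand and M. Rychnovsky, Random walk on nonnegative integers in beta
distributed random environment, Comm. Math. Phys. 398 (2023) 823--875, arXiv:2201.07270.
\bibitem{BBC20} G. Barraquand, A. Borodin and I. Corwin, Half-space Macdonald processes,
Forum Math. Pi 8 (2020) e11.
\bibitem{BW} G. Barraquand and S. Wang, An identity in distribution between full-space and
half-space log-gamma polymers, arXiv:2108.08737.
\bibitem{BaikR} J. Baik and E.~M. Rains, Algebraic aspects of increasing subsequences,
Duke Math. J. 109 (2001) 1--65.
\bibitem{IMS} T. Imamura, M. Mucciconi and T. Sasamoto, Solvable models in the KPZ class:
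approach through periodic and free boundary Schur measures, arXiv:2204.08420.
\bibitem{Zhang} X. Zhang, Bulk directed landscape convergence and phase transitions in
half-space models, arXiv:2602.23549.
\bibitem{Mac} I.~G. Macdonald, Symmetric functions and Hall polynomials, 2nd ed.,
Oxford University Press, 1995.
\bibitem{GK} S. Gavrilova and S. Korotkikh, Reflection equations and Littlewood identities for
spin Hall--Littlewood and $q$-Whittaker functions, arXiv:2610.36644.
\bibitem{OQR} J. Ortmann, J. Quastel and D. Remenik, Exact formulas for random growth with
half-flat initial data, Ann. Appl. Probab. 26 (2016) 507--548.
\bibitem{IS} T. Imamura and T. Sasamoto, Determinantal structures in the O'Connell--Yor directed
random polymer model, J. Stat. Phys. 163 (2016) 675--713.
\bibitem{CC} M. Cafasso and T. Claeys, Biorthogonal measures, polymer partition functions, and
random matrices, arXiv:2401.10130.
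\bibitem{ST} C. Sabot and L. Tournier, Random walks in Dirichlet environment: an overview,
arXiv:1601.08219.
\bibitem{HCC} J.~B. Hass, I. Corwin and E.~I. Corwin, First-passage time for many-particle
diffusion in space-time random environments, Phys. Rev. E 109 (2024) 054101.
\bibitem{BC14} A. Borodin and I. Corwin, Macdonald processes, Probab. Theory Related Fields 158
(2014) 225--400.
\bibitem{BBC16} A. Borodin, A. Bufetov and I. Corwin, Directed random polymers via nested
contour integrals, Ann. Physics 368 (2016) 191--247.
\bibitem{Gale} D. Gale, The game of Hex and the Brouwer fixed-point theorem, Amer. Math. Monthly
86 (1979) 818--827.
\end{thebibliography}

\end{document}
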